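\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\I}{\mathcal{I}}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{property}[theorem]{Property}

\title{A short hardness proof for interval constrained 3-coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Byrka, Karrenbauer and Sanit\`a proved that interval constrained 3-coloring is NP-hard, and that it is hard even to tell feasible instances from those in which every coloring violates a constant fraction of the intervals. We derive both results from one short reduction from 3-SAT. It is built from a single pattern of three nodes and four intervals. The minimum number of violated intervals equals the minimum number of unsatisfied clauses, so the gap of 3-SAT carries over without expander graphs. No interval is used twice, and every interval either is a single node or asks for the three colors in equal numbers.
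\end{abstract}

\section{Introduction}

An instance of \emph{interval constrained 3-coloring} consists of nodes $1,\dots,n$, a set $\I$ of intervals of nodes, and a \emph{requirement} $r(I)\in\mathbb{Z}_{\ge0}^3$ for each $I\in\I$. A coloring $\chi:\{1,\dots,n\}\to\{1,2,3\}$ \emph{satisfies} $I$ if, for each color $d$, exactly $r(I)_d$ nodes of $I$ have color $d$. Otherwise it \emph{violates} $I$. The question is whether the instance is \emph{feasible}, that is, whether some coloring satisfies all of its intervals.

The problem comes from hydrogen-deuterium exchange experiments on proteins~\cite{SAC08}. There the nodes are residues, the colors are exchange rates, and the intervals are fragments for which only totals can be measured. As an integer program, it asks for binary vectors $z_1,z_2,z_3$ with
\[
Az_1=r_1,\qquad Az_2=r_2,\qquad Az_3=r_3,\qquad z_1+z_2+z_3=\mathbf{1},
\]
where $A$ is a 0/1 matrix whose ones are consecutive in every row.

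\subsection{Related Work}

Althaus et al.~\cite{SAC08} introduced the problem with $k$ colors and solved the case $k=2$ in polynomial time. NP-hardness for unbounded $k$ was shown in~\cite{SWAT08}. Parameterized algorithms appear in~\cite{KNU11}, and the weighted maximization version is studied in~\cite{CEER18}.

The case $k=3$ was settled by Byrka, Karrenbauer and Sanit\`a~\cite{BKS}, and theirs is the only earlier proof we know. (We describe its arXiv version.) It represents a clause by 52 nodes, with a different gadget for each of the three literals and further intervals joining these gadgets, and it examines their colorings case by case. To obtain a gap, it modifies the reduction by linking the occurrences of each variable along an expander graph, and it recovers truth values by majority.

Several of our ingredients are known. Blocks that contain every color once, tied together by shifted intervals, go back to the reduction for unbounded $k$ in~\cite{SWAT08}. Long intervals carry truth values between distant gadgets in~\cite{BKS}. Our intermediate problem is a form of precoloring extension with three colors on bipartite graphs, which Kratochv\'\i l~\cite{Kra93} showed to be NP-complete. We reach it by a standard device, a path with lists of size two that excludes a pair of colors at its ends; see, e.g., \cite{BC09} and \cite[Section~5.2]{BDPRZ26} for such paths. We use no result of these papers.

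\subsection{Our contribution}

We give a simpler proof of the two theorems of~\cite{BKS}. Cut the nodes into blocks of three, and suppose that each block contains all three colors. Then the marked interval in
\[
\big|\ \alpha\ \underbrace{\ast\ \ast\ \big|\ \ast\ \ast\ \ast\ \big|\ \cdots\ \big|\ \alpha'}\ \ast\ \ast\ \big|
\]
contains the three colors equally often if and only if $\alpha=\alpha'$. So one interval can force the first nodes of any two blocks to agree, and the same holds for last nodes. Within a block, the first and the last node differ. Each block can therefore serve as an edge of a bipartite graph that has to be properly colored. Single-node intervals prescribe colors, and this is enough to express 3-SAT.

The gap comes from the way we decode a coloring. We read the value of a variable from the color counts of a fixed \emph{prefix} of the nodes, and not from the color of a node. Each clause is tied to these values by intervals of its own. A violated interval thus harms only one clause, however often the variables occur.

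The only external facts in the proofs of the two theorems are the NP-hardness of 3-SAT and of its gap version, which are also the starting points of~\cite{BKS}. As in that paper, all intervals are distinct and each requirement sums to the length of its interval.

\section{NP-hardness}

Call an interval $I$ \emph{balanced} if its length is divisible by 3 and $r(I)=\frac{|I|}{3}(1,1,1)$.

\begin{theorem}\label{thm:np}
Deciding feasibility of interval constrained 3-coloring is NP-hard, even if every interval is balanced or is a single node with a prescribed color.
\end{theorem}

\begin{proof}
Take a 3-SAT formula with $q$ clauses, each consisting of three not necessarily distinct literals. We rewrite each clause as 18 disequalities, and each disequality as four intervals.

A \emph{disequality} is a condition $\alpha\ne\beta$, where each side is either a constant in $\{1,2,3\}$ or an unknown with values in $\{1,2,3\}$. Every unknown will be declared \emph{left} or \emph{right}, and will appear only on that side. Restricting an unknown to two values counts as one disequality, with the third value as a constant on the other side.

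\paragraph{Disequalities encoding a clause.}
Every variable $x$ of the formula becomes a left unknown, with 1 standing for true and 2 for false. Every clause $C$ gets a right unknown $y$, which is meant to give the position of a true literal.

For each $j\in\{1,2,3\}$, let $x$ be the variable of the $j$-th literal of $C$, and let $i\in\{1,2\}$ be the value of $x$ that makes this literal false. Let $c$ be the largest element of $\{1,2,3\}\setminus\{i,j\}$. Take a new right unknown $a$ and a new left unknown $b$, and give $C$ the six disequalities
\begin{equation}\label{eq:literal}
x\in\{1,2\},\qquad x\ne a,\qquad a\in\{i,c\},\qquad b\ne a,\qquad b\in\{c,j\},\qquad b\ne y.
\end{equation}
We keep repetitions, so each clause has 18 disequalities of its own.

\begin{property}\label{prop:clause}
\leavevmode
\begin{enumerate}
\item[(a)] Given values for the unknowns, let a variable be true if and only if its value is 1. Then every clause whose disequalities all hold is satisfied.
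\item[(b)] Every truth assignment extends to values for the unknowns under which no disequality of a satisfied clause fails, and only one of each unsatisfied clause fails.
\end{enumerate}
\end{property}

For (a), let $j$ be the value of $y$, and suppose that the $j$-th literal is false. Reading~\eqref{eq:literal} from left to right gives $x=i$, then $a=c$, then $b=j$. This contradicts $b\ne y$.

For (b), let $y$ be the position of a true literal, or 1 if there is none. For the $j$-th literal set
\[
(a,b)=\begin{cases}
(i,c) & \text{if } y=j,\\
(c,j) & \text{if } y\ne j \text{ and } x\ne c,\\
(i,j) & \text{if } y\ne j \text{ and } x=c.
\end{cases}
\]
In the last line we have $c\ne3$, so $j=3\ne i$ by the choice of $c$. Together with $c\notin\{i,j\}$, this gives all of~\eqref{eq:literal} except possibly $x\ne a$ in the first line. That condition fails exactly when the literal in position $y$ is false, that is, when $C$ is unsatisfied.

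\paragraph{Intervals encoding a disequality.}
\emph{Block} $\ell$ consists of the nodes $3\ell-2$, $3\ell-1$ and $3\ell$. We create one block for each unknown, followed by one block for each disequality. Let $h(u)$ be the number of the block of the unknown $u$. The disequality $\alpha\ne\beta$ with block $\ell$ gets the four balanced intervals
\[
I_1=[1,\,3\ell],\qquad I_2=[3\ell-2,\,3\ell],\qquad
I_3=[3h(\alpha)-1,\,3\ell-2],\qquad I_4=[3h(\beta),\,3\ell-1].
\]
If $\alpha$ is a constant, $I_3$ is instead the single node $3\ell-2$, required to have color $\alpha$. If $\beta$ is a constant, $I_4$ is instead the single node $3\ell$, required to have color $\beta$.

This completes the instance, which is built in polynomial time. The four intervals all end in block $\ell$, and any two of them differ in their last node or in their length. Hence there are exactly $72q$ intervals, all distinct.

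\begin{property}\label{prop:block}
\leavevmode
\begin{enumerate}
\item[(a)] Every coloring yields values for the unknowns under which a disequality holds whenever its four intervals are satisfied.
\item[(b)] Values for the unknowns under which $t$ disequalities fail yield a coloring that violates at most $t$ intervals.
\end{enumerate}
\end{property}

To count colors, let $\omega$ be a primitive cube root of unity, and for a coloring $\chi$ put $S(v)=\sum_{w=1}^{v}\omega^{\chi(w)}$. For integers $n_1,n_2,n_3$, the sum $n_1\omega+n_2\omega^2+n_3\omega^3$ vanishes if and only if $n_1=n_2=n_3$. So a balanced interval $[v+1,v']$ is satisfied if and only if $S(v)=S(v')$. Put
\[
L(\ell)=S(3\ell-2),\qquad R(\ell)=-S(3\ell-1).
\]
When $\alpha$, respectively $\beta$, is an unknown, we obtain
\begin{equation}\label{eq:link}
I_3\text{ is satisfied}\iff L(h(\alpha))=L(\ell),\qquad
I_4\text{ is satisfied}\iff R(h(\beta))=R(\ell).
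\end{equation}
Moreover, for every block $\ell$,
\begin{equation}\label{eq:ends}
S(3\ell-3)=S(3\ell)=0\quad\Longrightarrow\quad
L(\ell)=\omega^{\chi(3\ell-2)}\ \text{ and }\ R(\ell)=\omega^{\chi(3\ell)}.
\end{equation}

For (a), give a left unknown $u$ the value $d\in\{1,2,3\}$ with $L(h(u))=\omega^d$, and a right unknown $u$ the value $d$ with $R(h(u))=\omega^d$. If there is no such $d$, use the value 1. Now suppose that the four intervals of $\alpha\ne\beta$, with block $\ell$, are satisfied. Then $I_1$ and $I_2$ give the hypothesis of~\eqref{eq:ends}. It follows that $\alpha$ has value $\chi(3\ell-2)$ and $\beta$ has value $\chi(3\ell)$: for an unknown by \eqref{eq:link} and~\eqref{eq:ends}, and for a constant by its single-node interval. These two colors differ because $I_2$ is satisfied.

For (b), use all three colors in every block, subject to the following rules. In the block of a left unknown, the first node gets the value of the unknown. In the block of a right unknown, the last node does. In the block of $\alpha\ne\beta$, the first node gets the value of $\alpha$ and, if the disequality holds, the last node gets the value of $\beta$. Then $S$ vanishes at all multiples of 3, so every $I_1$ and $I_2$ is satisfied and \eqref{eq:ends} applies to every block. By~\eqref{eq:link}, or directly for a constant, every $I_3$ is satisfied, and so is the interval $I_4$ of every disequality that holds.

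\medskip
We now put the two steps together.

\begin{claim}\label{claim}
The minimum number of intervals violated by a coloring equals the minimum number of clauses left unsatisfied by a truth assignment.
\end{claim}

Each interval belongs to one disequality, and each disequality to one clause. So parts (a) of Properties~\ref{prop:block} and~\ref{prop:clause} turn a coloring with $t$ violated intervals into a truth assignment with at most $t$ unsatisfied clauses. Parts (b) turn a truth assignment with $t$ unsatisfied clauses into a coloring with at most $t$ violated intervals. This proves the claim. In particular, the instance is feasible if and only if the formula is satisfiable.
\end{proof}

\section{Gap hardness}

We use the PCP theorem~\cite{ALMSS98,Din07} in its usual form: for some constant $\epsilon_0>0$, it is NP-hard to distinguish satisfiable 3-SAT formulas from those in which every truth assignment leaves at least an $\epsilon_0$ fraction of the clauses unsatisfied. The corresponding statement for intervals, called \emph{gap NP-hardness} in~\cite{BKS}, needs no change to the reduction.

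\begin{theorem}\label{thm:gap}
For some constant $\epsilon>0$, it is NP-hard to distinguish feasible instances of interval constrained 3-coloring from those in which every coloring satisfies at most a $1-\epsilon$ fraction of the intervals. This holds even if the intervals are distinct and of the two kinds in Theorem~\ref{thm:np}.
\end{theorem}

\begin{proof}
By Claim~\ref{claim}, a satisfiable formula gives a feasible instance. By the same claim, if every truth assignment leaves at least $\epsilon_0q$ clauses unsatisfied, then every coloring violates at least $\epsilon_0q$ of the $72q$ intervals. Take $\epsilon=\epsilon_0/72$.
\end{proof}

H\aa stad~\cite{Has01} showed that every $\epsilon_0<1/8$ is admissible above, so Theorem~\ref{thm:gap} holds for every $\epsilon<1/576$.

The two consequences drawn in~\cite{BKS} follow as well. First, maximizing the number of satisfied intervals is APX-hard, since our construction is an L-reduction from MAX 3-SAT in the sense of~\cite{PY91}. Indeed, at least $q/2$ clauses can be satisfied, so the optimum grows by a factor of at most 144. By the proof of Claim~\ref{claim}, a coloring that misses its optimum by $\Delta$ yields in polynomial time a truth assignment that misses its optimum by at most $\Delta$.

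Second, NP-hardness and gap NP-hardness hold for every fixed number $k\ge3$ of colors. Require each additional color zero times in every interval. A node with such a color then lies in no satisfied interval, and can be given color 1 without loss.

\begin{thebibliography}{99}

\bibitem{SWAT08}
E.~Althaus, S.~Canzar, K.~Elbassioni, A.~Karrenbauer, and J.~Mestre.
Approximating the interval constrained coloring problem.
In \emph{Proc.\ SWAT}, 2008.

\bibitem{SAC08}
E.~Althaus, S.~Canzar, M.~R. Emmett, A.~Karrenbauer, A.~G. Marshall, A.~Meyer-B\"ase, and H.~Zhang.
Computing H/D-exchange speeds of single residues from data of peptic fragments.
In \emph{Proc.\ ACM Symposium on Applied Computing}, 2008.

\bibitem{ALMSS98}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy.
Proof verification and the hardness of approximation problems.
\emph{J.~ACM}, 45(3):501--555, 1998.

\bibitem{BDPRZ26}
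P.~R. Bieli\'nski et al.
List coloring in hereditary classes of ordered graphs, revisited.
arXiv:2611.41689, 2026.

\bibitem{BC09}
P.~Bonsma and L.~Cereceda.
Finding paths between graph colourings: PSPACE-completeness and superpolynomial distances.
\emph{Theoretical Computer Science}, 410(50):5215--5226, 2009.

\bibitem{BKS}
J.~Byrka, A.~Karrenbauer, and L.~Sanit\`a.
The interval constrained 3-coloring problem.
arXiv:0907.3563, 2009. Also in \emph{Proc.\ LATIN}, 2010, and \emph{Theoretical Computer Science}, 593, 2015.

\bibitem{CEER18}
S.~Canzar, K.~Elbassioni, A.~Elmasry, and R.~Raman.
On the approximability of the maximum interval constrained coloring problem.
\emph{Discrete Optimization}, 27:57--72, 2018.

\bibitem{Din07}
I.~Dinur.
The PCP theorem by gap amplification.
\emph{J.~ACM}, 54(3), Article~12, 2007.

\bibitem{Has01}
J.~H\aa stad.
Some optimal inapproximability results.
\emph{J.~ACM}, 48(4):798--859, 2001.

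\bibitem{KNU11}
C.~Komusiewicz, R.~Niedermeier, and J.~Uhlmann.
Deconstructing intractability---a multivariate complexity analysis of interval constrained coloring.
\emph{J.~Discrete Algorithms}, 9(1):137--151, 2011.

\bibitem{Kra93}
J.~Kratochv\'\i l.
Precoloring extension with fixed color bound.
\emph{Acta Math.\ Univ.\ Comenianae}, 62(2):139--153, 1993.

\bibitem{PY91}
C.~H. Papadimitriou and M.~Yannakakis.
Optimization, approximation, and complexity classes.
\emph{J.~Computer and System Sciences}, 43(3):425--440, 1991.

\end{thebibliography}

\end{document}
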